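\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Einstein--Maxwell metrics on Dehn fillings of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Dehn filling theorem for the Riemannian Einstein--Maxwell equations with no condition on the lengths of the slopes. In every dimension $n\ge3$, a closed manifold obtained by filling the toral cusps of a hyperbolic manifold carries Einstein--Maxwell metrics as soon as its core tori are non-zero in real homology. In dimension three this settles the existence problem: a closed oriented $3$-manifold admits a solution with non-zero Maxwell field if and only if $b_1>0$. In dimension four it gives compact solutions outside K\"ahler geometry. The cusps are closed by thin magnetic flux tubes, which in dimension four are conformally K\"ahler.
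\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Background}
A Riemannian metric $g$ on an oriented $n$-manifold is \emph{Einstein--Maxwell} if there are a $2$-form $F$ and a constant $\Lambda$ such that
\begin{equation}\label{EM}
dF=0,\qquad d{*F}=0,\qquad \Ric-\tfrac12 Scal\,g+\Lambda g=2F\cdot F-|F|^2g,
\end{equation}
where $(F\cdot F)(X,Y)=\langle\iota_XF,\iota_YF\rangle$. For $n=4$ these equations force $Scal=4\Lambda$, and every K\"ahler metric of constant scalar curvature solves them \cite{L1}. Conformally K\"ahler solutions on ruled surfaces were found in \cite{L2,KT}, and a general theory was started in \cite{AM}. Apostolov, Maschler and T{\o}nnesen-Friedman \cite{AMT} constructed weighted extremal metrics on projective bundles by an explicit ansatz, related their existence to weighted K-stability, and obtained many conformally K\"ahler examples. The stability side of the subject has advanced greatly since then, see \cite{BJ,JP,Liu}.

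Behind these works lies a Riemannian question: \emph{which closed manifolds carry Einstein--Maxwell metrics?} K\"ahler methods reach only a very special class. LeBrun \cite{L1} conjectured that there are many compact solutions having nothing to do with K\"ahler geometry.

For Einstein metrics, one of the few constructions that need neither symmetry nor special holonomy is Dehn filling. Let $(N,g_0)$ be a connected, oriented, complete, non-compact hyperbolic $n$-manifold of finite volume whose cusp sections $\T_i$ are tori. Choose a primitive class $\gamma_i\in\pi_1(\T_i)$, a \emph{slope}, in each cusp. Attaching copies of $D^2\times T^{n-2}$ so that the $\gamma_i$ bound discs gives a closed manifold $M$, a \emph{Dehn filling} of $N$, with \emph{cores} $T_i=\{0\}\times T^{n-2}$. Thurston for $n=3$, and Anderson \cite{An} and Bamler \cite{Ba} for $n\geq4$, proved that $M$ is Einstein when all the slopes are sufficiently long. Such fillings are aspherical. Most of the topological richness of Dehn filling comes from short slopes: every closed oriented $3$-manifold is a Dehn filling \cite{My}, and so is $S^4$ \cite{Iv}.

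\subsection{Main Results}
We show that for \eqref{EM} the length condition can be replaced by a homological one. Call the filling \emph{essential} if every core is non-zero in $H_{n-2}(M,\R)$. Equivalently, some class in $H^{n-2}(M,\R)$ is non-zero on all the cores. From now on $\Lambda=-\frac12(n-1)(n-2)$.

\begin{thmA}[see Section~\ref{s:proof}]\label{A}
Let $n\ge3$, let $M$ be a Dehn filling of $N$ along arbitrary slopes, and suppose that $\mathfrak a\in H^{n-2}(M,\R)$ is non-zero on every core. Then for every small $\e>0$ there is a smooth solution $(g_\e,F_\e)$ of \eqref{EM} on $M$ with
\[[*F_\e]|_N=\e^{n-5/2}\,\mathfrak a|_N .\]
The metrics $g_\e$ are not Einstein. As $\e\to0$ they converge to $g_0$ in $C^2$ on compact subsets of $N$, and their volumes converge to that of $N$.
\end{thmA}

For $n=3$, equations \eqref{EM} say that $\alpha=*F$ is a harmonic $1$-form with $\Ric+2g+2\alpha\otimes\alpha=0$. Here the existence question has a complete answer.

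\begin{thmA}[see Section~\ref{s:three}]\label{B}
Let $M$ be a closed, connected, oriented $3$-manifold.
\begin{enumerate}
\item[(i)] $M$ carries a solution of \eqref{EM} with $F\ne0$ if and only if $b_1(M)>0$.
\item[(ii)] Given $0\neq\mathfrak a\in H^1(M,\R)$ and $j\ge1$, for all small $t>0$ there are at least $j$ solutions with $[*F]=t\mathfrak a$ and pairwise distinct volumes.
\end{enumerate}
If $\Lambda$ is allowed to be arbitrary, $M$ is therefore Einstein--Maxwell if and only if $b_1(M)>0$ or $M$ admits a metric of constant curvature.
\end{thmA}

In particular, the homological hypothesis in Theorem~\ref{A} cannot simply be dropped. We do not know whether it can be dropped for $n\ge4$, and the theorem says nothing about $S^4$. Nor do we know which $4$-manifolds are essential fillings. The next result shows that there are many.

\begin{thmA}[see Section~\ref{s:four}]\label{C}
Essential Dehn fillings of hyperbolic $4$-manifolds realize any finitely presented fundamental group, with arbitrarily large Euler characteristic.
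\end{thmA}

For the group $\Z$, for instance, no finite cover admits a K\"ahler metric. So the solutions of Theorem~\ref{A} are then neither Einstein nor conformally K\"ahler, as LeBrun expected. All our four-dimensional solutions have $Scal=-12$. They are thus Yamabe minimizers, unlike some of the conformally K\"ahler examples in \cite[Section~4]{AMT}.

The local model for the filling is not new. It is the anti-de Sitter version of Melvin's flux tube \cite{Me}, see \cite{HW} for $n=3$ and \cite{KaT,AR} for $n=4$. As noted in \cite{KaT,AR}, at small flux there are two branches. One tends to the Einstein model used by Anderson, and the other tends to the cusp itself. Our starting observation is that the second branch closes a cusp along \emph{any} slope, while hardly changing the thick part of $N$. The homological condition is what allows the fluxes of the tubes to extend over $M$.

We construct approximate solutions to all orders and prove a polynomial bound for the inverse of the linearization. This scheme is familiar from adiabatic problems, see \cite{Fi}. The linear estimate is the main difficulty, because the tubes collapse and their curvature is unbounded.

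\subsection{Structure of the paper}
Section~\ref{s:tubes} describes the flux tubes and proves that their blow-up limit is rigid. Section~\ref{s:approx} contains the approximate solutions and the linear estimate. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s:proofs}. Section~\ref{s:four} constructs the four-dimensional examples.

\section{Flux tubes}\label{s:tubes}

\subsection{The equations}
Put $m=n-2$ and $H=*F$. Since $F\cdot F+H\cdot H=|H|^2g$, the system \eqref{EM} is equivalent to $dH=0$, $\delta H=0$, $\cR=0$, where
\[
\cR(g,H)=\Ric+(m+1)g+2H\cdot H-\tfrac{2(m-1)}m|H|^2g .
\]
We also write $\cG=\cR-\frac12(\tr\cR)g$. The equations $\cG=0$, $\delta H=0$ are the Euler--Lagrange equations of $\int(Scal-2\Lambda+2|H|^2)\,dv$, with $H$ varying in a cohomology class. Let $\diamond$ denote any universal bilinear contraction. For closed $H$, the Bianchi identity gives
\begin{equation}\label{bianchi}
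\delta\cG=H\diamond\delta H .
\end{equation}
The linearization of $\cR$ in the direction $(h,f)$ is
\begin{equation}\label{lin}
2\cR'(h,f)=\nabla^*\nabla h-2\delta^*\delta h-\nabla d\tr h+O\big((1+|Rm|+|H|^2)|h|+|H||f|\big).
\end{equation}
The linearization of $\delta H$ has the form $\delta(f+h\diamond H)+h\diamond\delta H$. We write $\|\cdot\|$ for $L^2$ norms. Constants $C$ do not depend on $\e$.

\subsection{The model}\label{s:model}
Let $(\T,G)$ be a flat $(m+1)$-torus and $\gamma$ a slope of length $\ell$. Put $\lambda=4\pi/\ell$. Take orthonormal linear coordinates $(\tau,x^1,\dots,x^m)$ with $\gamma=\ell\partial_\tau$, and let $\mu=dx^1\wedge\dots\wedge dx^m$. Fix a constant form $\alpha=c_1\mu\neq0$, and put $c=\e^{m-1/2}c_1$ and $b=2c^2/m$. Consider
\begin{equation}\label{model}
g=\frac{d\rho^2}V+V\,d\tau^2+\rho^2|dx|^2,\qquad H=c\mu,\qquad V=V(\rho).
\end{equation}
Here $*H=\pm c\rho^{-m}d\rho\wedge d\tau$ is closed. The eigenvalues of $\Ric$ are $-\frac12(V''+mV'/\rho)$ and $-V'/\rho-(m-1)V/\rho^2$. It follows that \eqref{model} is a solution whenever
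\begin{equation}\label{ode}
\rho V'+(m-1)V=(m+1)\rho^2+b\rho^{2-2m}.
\end{equation}
The solution of \eqref{ode} vanishing at $\rho=s$ is
\begin{equation}\label{V}
V=\rho^2(1-y^{-m-1})+bs^{2-2m}V_*(y),\qquad y=\frac\rho s,\qquad V_*(y)=y^{1-m}\!\int_1^y\! t^{-m}dt .
\end{equation}
It is positive for $\rho>s$. The pair \eqref{model} extends smoothly over the filling along $\gamma$, with core $\{\rho=s\}$, exactly when
\[V'(s)=(m+1)s+bs^{1-2m}=\lambda .\]
With $s=\e\varsigma$ this reads $(m+1)\e\varsigma^{2m}+2c_1^2/m=\lambda\varsigma^{2m-1}$. Whatever the value of $\ell$, there is a positive solution $\varsigma$ depending smoothly on $(\e,G)$ near $\e=0$. We make this choice and call the result the \emph{model}.

When $n=4$, the metric $\rho^{-2}g$ is a K\"ahler product with Killing potential $1/\rho$, and $V/\rho^2$ is a quartic polynomial in $1/\rho$. So the model is a limiting case, over a flat base, of the weight $4$ ansatz of \cite{AMT}.

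We can also write
\begin{equation}\label{Va}
V=\rho^2+a\rho^{1-m}+b\rho^{1-m}\int_1^\rho t^{-m}dt,\qquad a=-s^{m+1}+b\int_s^1t^{-m}dt.
\end{equation}
The constant $a$ is a smooth function of $(\e,\e',G)$ vanishing at $\e=\e'=0$, where $\e'=-\e\log\e$. The variable $\e'$ occurs only if $m=1$. Note that \eqref{Va} solves \eqref{ode} for every value of $a$.

The curvature scale of the model is measured by
\[
\kappa^2=1+s\nu/\rho^2,\qquad\text{where}\qquad \nu=V_*(y)+y^{2-2m}\le Cy^{1-m}(1+\log y).
\]
Indeed, \eqref{ode} and \eqref{V} give
\begin{equation}\label{scale}
|Rm|+|H|^2+\frac V{\rho^2}+\frac{|V'|}\rho+|d\kappa|\le C\kappa^2,\qquad V\ge C^{-1}\Big(1-\frac1y\Big)\rho^2\kappa^2 .
\end{equation}

Now unwrap the $x$-directions, multiply $g$ by $\lambda/s$ and $H$ by $(\lambda/s)^{(m-1)/2}$, and use the coordinates $y$, $\lambda\tau$, $\sqrt{\lambda s}\,x$. As $\e\to0$ the model converges smoothly on compact sets to the \emph{Melvin solution}. This is \eqref{model} with $V=V_*(\rho)$, $\rho\ge1$, $b=1$ and $\tau$ of period $4\pi$. It solves the equations with $\Lambda=0$.

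\subsection{Invariant variations}\label{s:inv}
Write the model or the Melvin solution as $g_\Sigma+\rho^2|dx|^2$ on $\Sigma\times\R^m$, where $\Sigma$ is a rotationally symmetric disc with centre $o$. An $\R^m$-invariant variation $(h,f)$ with $df=0$ has the form
\begin{align*}
h&=h_\Sigma+2\rho w|dx|^2+\rho^2\sum q_{ij}dx^idx^j+2\rho^2\sum B_i\,dx^i,\\
f&=f_0\mu+\sum d\sigma_i\wedge\iota_{\partial_i}\mu+f_2 .
\end{align*}
Here $q$ is trace-free, the $B_i$ are $1$-forms on $\Sigma$, $f_0$ is constant, and $f_2$ is a $2$-form on $\Sigma$ with values in $\Lambda^{m-2}(\R^m)^*$. Subtracting the Lie derivative of $(g,H)$ along $c^{-1}\sum\sigma_i\partial_i$ makes all $\sigma_i$ zero.

\begin{lemma}\label{reduce}
If $f_0=0$ and $\sigma_i=0$, the linearized equations imply that, on $\Sigma$,
\begin{equation}\label{red}
\delta(\rho^mdq)=0,\qquad \delta(\rho^{m+2}dB_i)=4c^2\rho^{2-m}B_i,\qquad d(\rho^{4-m}{*f_2})=0,
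\end{equation}
and that $(h_\Sigma,w)$ solves the linearization at $W=\rho$ of
\begin{equation}\label{hess}
\nabla dW=\Phi\,g_\Sigma,\qquad 2\Phi=(m+1)W+bW^{1-2m}-(m-1)|dW|^2/W .
\end{equation}
For the Melvin solution the term $(m+1)W$ is omitted.
\end{lemma}
\begin{proof}
Consider the metrics $g_\Sigma+W^2\sum(e^q)_{ij}(dx^i+B_i)(dx^j+B_j)$ and the forms $c\mu+f_2$. By O'Neill's formulae, the terms of the Lagrangian involving $(q,B,f_2)$ are
\[
W^m\Big(-\tfrac14|dq|^2-\tfrac12W^2|dB|^2+2c^2W^{2-2m}|B|^2+2W^{4-2m}|f_2|^2\Big)
\]
plus terms of order at least three. This gives \eqref{red} and shows that $(h_\Sigma,w)$ decouples. For a warped product, \eqref{hess} is the trace-free part of $\cR=0$ along $\Sigma$ together with its component along $\R^m$.
\end{proof}

The function $\psi_i=\rho^{m+2}{*dB_i}$ determines $B_i$ through \eqref{red}, and satisfies
\begin{equation}\label{psi}
\delta(\rho^{m-2}d\psi_i)=4c^2\rho^{-m-2}\psi_i .
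\end{equation}

The function $\rho$ has a non-degenerate minimum at $o$. Take geodesic polar coordinates for $g_\Sigma+th_\Sigma$ centred at the minimum of $\rho+tw$, and differentiate in $t$. This gives a smooth vector field $\eta$ on $\Sigma$ such that, after subtracting $\cL_\eta(g_\Sigma,\rho)$,
\[dw(o)=0,\qquad h_\Sigma=2\upsilon Vd\tau^2,\qquad\upsilon(o)=0 .\]
We call this the \emph{radial gauge}. Passing to it does not change $w(o)$. If $r$ is the distance from $o$, the diagonal components of the linearization of \eqref{hess} become
\begin{equation}\label{radial}
w_{rr}=\Phi_1w+\Phi_2w_r,\qquad \rho_r\upsilon_r+\frac{V_r}{2V}w_r+\frac{w_{\tau\tau}}V=\Phi_1w+\Phi_2w_r,
\end{equation}
where $\Phi_1,\Phi_2$ are the partial derivatives of $\Phi$ in $W$ and $W_r$. On the model, $|\Phi_1|\le C\kappa^2$ and $|\Phi_2|\le C\kappa$.

The model has the following smooth $\T$-invariant solutions $(p_j,0)$ of the linearized equations.
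\begin{itemize}
\item The tensors $\rho^2\sum q_{ij}dx^idx^j$, where $q$ runs through a basis of constant trace-free matrices.
\item The tensors $2V\,d\tau\,dx^i$, induced by $x^i\partial_\tau$. They have $\psi_i(o)=\lambda s^m\ne0$.
\item A tensor $p_0$ with $w(o)=s$, defined as follows. Let $s$ vary in \eqref{V} with $b$ fixed, and multiply $Vd\tau^2$ by $(\lambda/V'(s))^2$ to keep the metric smooth. Applying $s\partial_s$ at fixed $y$ gives
\[p_0=(2-u_1)\,d\rho^2/V+(u_1+2u_2)V\,d\tau^2+2\rho^2|dx|^2,\]
where $u_1=s\partial_s\log V\in[2-2m,2]$, and $u_2=-s\partial_s\log V'(s)\to2m-1$.
\end{itemize}
All of them satisfy $|p_j|\le C\kappa$. On $\{\rho\ge\e^{1/5}\}$ we have $V/\rho^2\to1$ and $u_1\to2$ uniformly. There, $p_j$ differs from $\rho^2Z_j$ by a tensor of norm $o(1)$, where $Z_j$ is constant on $\T$ and $Z_0=4m\,d\tau^2+2|dx|^2$. \emph{The $Z_j$ and $G$ form a basis of the constant symmetric $2$-tensors on $\T$.}

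\subsection{Rigidity of the Melvin solution}

\begin{prop}\label{melvin}
Let $(h,f)$ be a smooth, complex-valued, $\R^m$-invariant solution of the linearized equations at the Melvin solution, with $df=0$ and $\delta h=0$. Suppose that it is an eigenvector of $\cL_{\partial_\tau}$ with eigenvalue $ik/2$, $k\in\Z\setminus\{0\}$, and that it decays with its derivatives faster than any power of $\rho$. Then $(h,f)=0$.
\end{prop}
\begin{proof}
Since $k\neq0$, we have $f_0=0$, and the $\sigma_i$ can be chosen with frequency $k$ and rapid decay. Remove them as above. Then \eqref{red} gives $f_2=0$ and, after integration by parts, $q=0$.

Next let $\psi=\psi_i$. It vanishes at $o$, and \eqref{psi} with $4c^2=2m$ gives
\begin{equation}\label{quad}
\int_1^\infty\rho^{m-2}\Big(V|\psi'|^2+\frac{k^2|\psi|^2}{4V}-2m\rho^{-2m}|\psi|^2\Big)d\rho=0 .
\end{equation}
For $\phi=\rho^j\sqrt V$, expanding the non-negative integral $\int\rho^{m-2}V|\psi'-\psi\phi'/\phi|^2$ gives
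\[\int\rho^{m-2}V|\psi'|^2\ge-\int(\rho^{m-2}V\phi')'\phi^{-1}|\psi|^2 .\]
Using $\rho V'+(m-1)V=\rho^{2-2m}$, we find that the left side of \eqref{quad} is at least $\int\rho^{m-2}(U-2m\rho^{-2m})|\psi|^2$, where
\[
U=(m-2j)\rho^{-2m}+\frac{1-V'^2}{4V}+\big(1-(j-1)(j-m)\big)\frac V{\rho^2}.
\]
We choose $j$ so that $U>2m\rho^{-2m}$ for $\rho>1$.
\begin{itemize}
\item If $m=1$, take $j=-\frac12$ and put $t=V=\log\rho$. Then
\[\rho^2U-2=\frac{e^{2t}-1}{4t}-\frac{5t}4\ge\frac12-\frac{3t}4+\frac{t^2}3>0 .\]
\item If $m=2$, take $j=0$. Then $V=(\rho-1)/\rho^2$ and
\[\rho^4U-4=\tfrac14(\rho^2+\rho+2)(\rho^3-\rho+2)-\rho-1\ge\tfrac12(\rho^2-\rho)>0 .\]
\item If $m\ge3$, take $j=0$ and put $u=\rho^{1-m}<1$. Then $V=u(1-u)/(m-1)$ and $V'=u(2u-1)/\rho$. Using $\rho\ge1$,
\[U-2m\rho^{-2m}\ge(m-1)\frac{1+u+4u^3}{4u}-(m-1)u^2-u\ge\frac{1+u}{2u}-u>0 .\]
\end{itemize}
Hence $\psi_i=0$, and so $B_i=0$.

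The remaining components are treated by the argument of Birkhoff's theorem. Pass to the radial gauge using a field $\eta$ of frequency $k$. Then $w(o)=0$ because $k\ne0$, and \eqref{radial} gives first $w=0$ and then $\upsilon=0$. So the original pair is $(h_\Sigma,w)=\cL_\eta(g_\Sigma,\rho)$. The identities
\[w=\eta(\rho),\qquad h_\Sigma(\partial_\tau,\partial_\tau)=V'\eta(\rho)+ikV\eta(\tau)\]
show that $\eta$ decays rapidly.

Altogether $(h,f)=\cL_\zeta(g,H)$ for a rapidly decaying $\R^m$-invariant field $\zeta$. Since $\delta h=0$, integration by parts over $\Sigma$ gives $h=0$. The $\R^m$-component of $\zeta$ is then constant, so $f=0$.
\end{proof}

\section{Approximate solutions and their linearization}\label{s:approx}

Write each cusp as $(0,1]\times\T_i$ with $g_0=d\rho^2/\rho^2+\rho^2G_i^0$, and put $\rho=1$ on the rest of $N$. Represent $\mathfrak a$ by a closed form $\alpha$ which, on each filled cusp, is the pull-back of a constant form on the core. By hypothesis it equals $c_1\mu$ there, with $c_1\neq0$ depending on the cusp. We usually suppress the index $i$. A bar denotes the average over $\T$. Fix a cut-off $\chi_0(\rho)$ equal to $1$ for $\rho\le\frac12$ and to $0$ near $\rho=1$.

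\subsection{Linear theory on the hyperbolic manifold}
Let $\cS$ be the space of smooth tensors on $N$ whose covariant derivatives of all orders are $O(\rho^j)$ for every $j$. Let $P=\nabla^*\nabla-2\mathring R$, where $\mathring Rh=h-(\tr h)g_0$. For trace-free $h$, Koiso's Weitzenb\"ock formula \cite{Ko} reads $\|\nabla h\|^2-n\|h\|^2=\|d^\nabla h\|^2+\|\delta h\|^2$. On pure trace tensors $P=\nabla^*\nabla+2(n-1)$. Thus, for all $h\in H^1(N)$,
\begin{equation}\label{koiso}
\langle Ph,h\rangle\ge C^{-1}(\|\nabla h\|^2+\|h\|^2).
\end{equation}

We shall use the following Agmon-type fact. \emph{If $u\in L^2$ and $\nabla^*\nabla u+Au\in\cS$ for a parallel endomorphism $A$, then $u-\bar u$ decays in the cusps like an element of $\cS$.} Indeed, for small $\rho$ the tensor $v=u-\bar u$ satisfies $\int_\T|v|^2\le C\rho^2\int_\T|\nabla v|^2$. Pair its equation with $\min(\rho^{-2j},R)\,v$, cut off near $\rho=1$, and let $R\to\infty$. This gives $\rho^{-j}v\in L^2$ for all $j$. Elliptic estimates in the universal cover then give pointwise decay.

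\begin{lemma}\label{N}
\begin{enumerate}
\item[(a)] For every $m$-form $\beta\in\cS$ there is an exact $m$-form $f\in\cS$ with $\delta(f+\beta)=0$.
\item[(b)] Let $S\in\cS$ be a symmetric $2$-tensor with $\delta S+\frac12d\tr S=0$, and let $E'$ be the linearization of $\Ric+(n-1)g$ at $g_0$. Then $E'h=S$ has a solution $h=h_0+\sum_i\chi_0\rho^2Z^i$, with $h_0\in\cS$ and $Z^i$ constant on $\T_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $-f$ be the orthogonal projection of $\beta$ to the closed subspace of $L^2$ forms that are exact on $N$. Then $\delta(f+\beta)=0$, $f$ is smooth, and $f-\bar f$ decays rapidly. The tangential part of $\bar f$ is constant because $d\bar f=0$. It is in $L^2$, so it vanishes. The tangential part of $*(\bar f+\bar\beta)$ is also constant. It vanishes because $f+\beta$ is orthogonal to $d(\chi_0\theta)$ for every constant $(m-1)$-form $\theta$ on $\T$. Hence $\bar f$ decays rapidly.

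(b) Put $\mathcal B=\delta+\frac12d\tr$. Then $2E'=P-2\delta^*\mathcal B$ and $\mathcal BP=(\nabla^*\nabla+n-1)\mathcal B$. By \eqref{koiso} we can solve $Ph=2S$ in $H^1$. The second identity gives $\mathcal Bh=0$, so $E'h=S$. Moreover $h-\bar h$ decays rapidly.

Integrating in $r=\log\rho$, choose an invariant field $\eta$ on the cusps with $\bar h-\cL_\eta g_0=\rho^2Z(r)$ tangential. Let $Z_\circ$ be the trace-free part of $Z$. It is not affected by $\eta$, so $\rho^2Z_\circ\in L^2$. The trace-free tangential equation says that $Z_\circ''+(n-1)Z_\circ'$ decays rapidly. The normal component of the Einstein tensor says the same of $(\tr Z)'$. The homogeneous solution $e^{-(n-1)r}$ is not in $L^2$, so $Z$ is constant up to a rapidly decaying term. Replace $h$ by $h-\cL_{\chi_0\eta}g_0$.
\end{proof}

\subsection{Approximate solutions}
A family of tensors depending on $\e$ is \emph{moderate} if each of its $C^k$ norms is $O(\e^{-K})$ for some $K=K(k)$. It is \emph{negligible} if each is $O(\e^K)$ for every $K$. We use the same words for numbers.

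\begin{prop}\label{approx}
For small $\e$ there are a metric $g$ and a closed $m$-form $H$ on $M$ with $[H]|_N=\e^{m-1/2}\mathfrak a|_N$ such that:
\begin{enumerate}
\item[(i)] on $\{\rho\le\e^{1/8}\}$, $(g,H)$ is the model for flat metrics $G_i=G_i^0+O(\e|\log\e|)$;
\item[(ii)] on $\{\rho\ge\e^{1/5}\}$, $g-g_0\to0$ uniformly with all its $g_0$-covariant derivatives, and $|H|\le C\e^{m-1/2}\rho^{-m}$;
\item[(iii)] $\cG(g,H)$ and $\delta H$ are negligible.
\end{enumerate}
\end{prop}
\begin{proof}
Treat $t=(\e,\e')$ as two independent variables. Let $g(t,G)$ be obtained from $g_0$ by interpolating, with $\chi_0$, to the metric given by \eqref{model} and \eqref{Va} in each cusp. Its Taylor coefficients in $t$ and $G-G^0$ grow at most like powers of $1/\rho$.

We seek formal power series in $t$, namely $G=G^0+O(t)$, $\hat h=O(t)$ and $\hat f$. The coefficients of $\hat h$ and $\hat f$ are to lie in $\cS$, and those of $\hat f$ are to be exact. With $\hat g=g(t,G)+\hat h$ and $\hat H=\alpha+\hat f$, we require
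\[
E_1:=\cR(\hat g,\e^{m-1/2}\hat H)=0,\qquad E_2:=d{*_{\hat g}\hat H}=0 .
\]
Only integer powers of $\e$ occur. The model is an exact solution, so the coefficients of $E_1$ lie in $\cS$. Those of $E_2$ lie in $d\cS$, because $\rho^{-m}d\rho\wedge d\tau$ is exact on a cusp.

Suppose that $E_1$ and $E_2$ vanish in total degree less than $j$. If $j=0$, then $E_1$ also vanishes in degree $j$. If $j\ge1$, then by \eqref{bianchi}, whose right side contains the factor $\e^{2m-1}$, each coefficient of $E_1$ of degree $j$ satisfies the hypothesis of Lemma~\ref{N}(b). It can therefore be cancelled by the degree $j$ terms of $\hat h$ and $G$. Lemma~\ref{N}(a) then cancels the degree $j$ part of $E_2$ by that of $\hat f$. This last change does not affect $E_1$ in degree $j$. Induction gives the formal solution.

By Borel's lemma, choose smooth families $G(t)$, $\hat h(t)\in\cS$ and exact $\hat f(t)\in\cS$ with these Taylor series. Now put $\e'=-\e\log\e$. On $\{\rho\ge\e^{1/8}\}$ the errors are negligible by Taylor's theorem. Indeed, deep in a cusp every term of their $t$-derivatives contains a rapidly decaying factor, so these derivatives are uniformly bounded.

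In the cusps $\hat f$ has a rapidly decaying primitive, obtained by integrating from $\rho=0$. Cut off this primitive and $\hat h$ in $\{\e^{1/8}\le\rho\le2\e^{1/8}\}$, where both are negligible. Multiply the resulting form by $\e^{m-1/2}$, and continue inwards by the model.
\end{proof}

The curvature of $g$ and the form $H$ are moderate, and $\sup|H|\le C\e^{-1/2}$. The injectivity radius is at least a power of $\e$, and $g$ is $\e^{-K}$-bi-Lipschitz to a fixed metric on $M$. Consequently all Sobolev and elliptic constants are moderate. So is the inverse of the first non-zero eigenvalue of the Hodge Laplacian, since it changes by at most a power of the bi-Lipschitz constant \cite{Do}. By interpolation, a moderate tensor with negligible $L^2$ norm is negligible. We write $\approx$ for equality up to negligible terms.

\subsection{The linear estimate}
Let $u=(h,A)$, where $h$ is a symmetric $2$-tensor and $A$ is an $(m-1)$-form. Put $g'=g+h$, $H'=H+dA$, and
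\[
\Psi(u)=\big(\cG(g',H')+\delta_{g'}^*\delta_gh,\ \ \delta_{g'}H'+d\delta_gA+\Pi A\big),
\]
where $\Pi$ is the orthogonal projection to $g$-harmonic forms. Let $D=d\Psi_0$.

At a covector $\xi\ne0$, the symbol of the linearized Einstein tensor is self-adjoint, and its kernel consists of the symmetric products of $\xi$ with covectors. This kernel is the range of the self-adjoint symbol of $\delta^*\delta$. The coupling between $h$ and $A$ is of first order. So $D$ is elliptic with self-adjoint principal symbol, and has index zero.

\begin{prop}\label{main}
There is $K$ such that $\|Du\|\ge\e^K\|u\|$ for all $u$ and all small $\e$.
\end{prop}
\begin{proof}
Suppose not. Along a sequence $\e\to0$, to which all asymptotic statements now refer, the lowest eigenvalue of $D^*D$ is negligible. A unit eigenvector $u$ is moderate by elliptic regularity, and $Du\approx0$. Put $f=dA$.

\smallskip
\emph{Step 1. Removing the gauge terms.}
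The forms $\delta(f+h\diamond H)$, $d\delta A$ and $\Pi A$ are mutually orthogonal, so each is negligible. Pairing the first with $A$ gives $\|f\|\le C\|h\diamond H\|+\text{negligible}$. By the eigenvalue bound, $\|h\|$ is at least a power of $\e$. We may therefore normalize so that
\[\|h\|=1,\qquad \|f\|\le C\e^{-1/2}.\]
Linearizing \eqref{bianchi} gives $\delta\cG'(h,f)\approx0$. Pairing the first component of $Du$ with $\delta^*\delta h$ then gives $\delta^*\delta h\approx0$. Since $\|\delta h\|^2=\langle\delta^*\delta h,h\rangle$, we obtain
\begin{equation}\label{sys}
\delta h\approx0,\qquad\cR'(h,f)\approx0,\qquad\delta(f+h\diamond H)\approx0 .
\end{equation}

\smallskip
\emph{Step 2. The $L^2$ norm of $h-\bar h$ on $\{\rho\le8\e^{1/6}\}$ is negligible.}
On $\{\rho\le\e^{1/8}\}$ decompose $(h,f)$ into Fourier modes $(h_\xi,f_\xi)$ for $\T$. Each mode satisfies \eqref{sys}. View a non-trivial character as a constant $1$-form
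\[\xi=(2\pi k/\ell)\,d\tau+\xi_\perp,\qquad k\in\Z .\]
Call it \emph{axial} if $|\xi_\perp|\le\e^{1/16}$. In that case $k\ne0$.

Choose a constant field $X$ with $\xi(X)=1$. We take it proportional to $\partial_\tau$ if $\xi$ is axial, and to the dual of $\xi_\perp$ otherwise. Put $\vartheta=\kappa|X|+|\nabla X|$. By \eqref{scale},
\[
\vartheta\le\frac{C\rho\kappa^2}{|k|}=\frac{C(\rho+\nu/y)}{|k|}\quad\text{if $\xi$ is axial},\qquad
\vartheta\le\frac{C\rho\kappa}{|\xi_\perp|}\le C\e^{1/16}\quad\text{otherwise}.
\]
So $\vartheta$ is bounded. For small $\e$ it is below any prescribed threshold, unless $\xi$ is axial and both $|k|$ and $y$ are bounded in terms of that threshold.

Since $\cL_X$ acts on the mode as multiplication by $i$, we have $f_\xi=dA_\xi$ with $A_\xi=-i\,\iota_Xf_\xi$. Moreover
\begin{equation}\label{poinc}
\kappa|A_\xi|\le\vartheta|f_\xi|,\qquad\text{and}\qquad\kappa|h_\xi|\le2\vartheta|\nabla h_\xi|\ \text{ wherever $\vartheta$ is small}.
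\end{equation}

Let $\omega(\rho)$ be a moderately bounded Lipschitz weight vanishing at $\rho=\e^{1/8}$. Pair the second equation of \eqref{sys} with $\omega^2h_\xi$ and the third with $\omega^2A_\xi$. Use \eqref{lin} and \eqref{scale}. Integrate the term $\nabla d\tr h_\xi$ by parts and use $\delta h_\xi\approx0$. This gives, up to errors whose sum over $\xi$ is negligible,
\begin{equation}\label{energy}
\int\omega^2(|\nabla h_\xi|^2+|f_\xi|^2)\le C\int(\kappa^2\omega^2+|d\omega|^2)(|h_\xi|^2+|A_\xi|^2).
\end{equation}

Given $j\geq1$, define $\omega_j$ in three pieces. For $\rho\le8\e^{1/6}$ it is $y^j$. It then decreases as a power of $\rho$ to the value $\e^j$ at $\rho=\frac12\e^{1/8}$. Finally it decreases linearly to $0$ at $\rho=\e^{1/8}$. The middle exponent is bounded independently of $\e$. So $|d\omega_j|\le C_j\kappa\omega_j$, except on the last piece, where $\omega_j+|d\omega_j|\le C\e^j$.

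By \eqref{poinc}, the right side of \eqref{energy} is absorbed by the left wherever $\vartheta$ is small in terms of $j$. Put
\[e_\xi=\kappa^2|h_\xi|^2+|f_\xi|^2,\qquad I_\xi(R)=\int_{y\le R}e_\xi .\]
We obtain constants $R_j,C_j$ such that
\begin{equation}\label{agmon}
\int\omega_j^2e_\xi\le C_jI_\xi(R_j)+\text{error}_\xi,\qquad\sum_\xi\text{error}_\xi\le C_j\e^{2j-1},
\end{equation}
and the term $I_\xi$ is present only for axial $\xi$ with $|k|\le R_j$.

These exceptional characters belong to a finite set independent of $\e$. For small $\e$ they must therefore have $\xi_\perp=0$ with respect to $G^0$. With respect to $G$ they have $\xi_\perp=O(\e|\log\e|)$. As $j$ is arbitrary, it suffices to show that $I_\xi(R)$ is negligible for each such $\xi$ and each $R$.

Suppose instead that $I_\xi(R)\ge\e^K$ along a subsequence. Fix $j_0>K$ and enlarge $R$ so that $R\ge R_{j_0}$. Then \eqref{agmon} gives $I_\xi(R')\le C(R')I_\xi(R)$ for every $R'$. Applying \eqref{agmon} again gives, for all $j\ge j_0$,
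\[\int_{\rho\le\e^{1/6}}y^{2j}e_\xi\le C_j'\,I_\xi(R).\]

Rescale towards the Melvin solution as in Section~\ref{s:model}. The pointwise norm of a mode depends only on $y$. Normalize $(h_\xi,f_\xi)$ to have unit $L^2$ norm on $\{y\le R\}$ times a unit cube of $\R^m$. The errors in \eqref{sys} remain negligible. Together with $df_\xi=0$, the system is elliptic, so a subsequence converges smoothly on compact sets to a non-zero solution.

The limit decays faster than any power, by the last inequality and elliptic estimates. It has frequency $k\neq0$. It is $\R^m$-invariant because $\xi_\perp/\sqrt{\lambda s}\to0$. This contradicts Proposition~\ref{melvin}.

\smallskip
\emph{Step 3. On $\{\rho\le\e^{1/8}\}$ there are moderate constants $a_j$ and a moderate $\T$-invariant field $\eta$ with}
\begin{equation}\label{normal}
\bar h\approx\sum a_jp_j+\cL_\eta g .
\end{equation}
We have $\bar f=d\bar A$, so $f_0=0$. Remove the $\sigma_i$. Subtract a combination of the $p_j$ so that $q$, $\psi_i$ and $w$ vanish at $o$. Then pass to the radial gauge. These operations involve only moderate factors, and \eqref{red}, \eqref{psi}, \eqref{radial} now hold up to negligible errors.

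Each of $q,\psi_i,w$ is a radial function $z$ satisfying
\[z_{rr}+P_1z_r+P_0z\approx0,\qquad z(o)=z_r(o)=0 .\]
On $\{y\le2\}$, after rescaling, the coefficients are uniformly bounded, apart from a possible term $1/r$ in $P_1$. So $z$ is negligible there. On $\{y\ge2\}$ we have $|P_1|\le C\kappa$ and $|P_0|\le C\kappa^2$. Also, by \eqref{scale},
\[\int\kappa\,dr\le C\int_s^1\frac{d\rho}{\sqrt{\rho(\rho-s)}}\le C|\log\e| .\]
Gr\"onwall's inequality for $(z,z_r/\kappa)$ thus loses only a power of $\e$, and $z\approx0$.

Now \eqref{red} gives $B_i\approx0$, and \eqref{radial} gives $\rho_r\upsilon_r\approx0$. The function $\rho_r\upsilon_r$ vanishes at $o$, so we may divide by $\rho_r$ and integrate to get $\upsilon\approx0$. This proves \eqref{normal}.

\smallskip
\emph{Step 4. No mass lies in the tubes.}
The number of disjoint shells $S=\{\rho_*\le\rho\le4\rho_*\}$ with $\e^{1/5}\le\rho_*\le\e^{1/6}$ tends to infinity. Choose one with $\|h\|_{L^2(S)}\to0$.

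On $S$ write $\eta=\phi\,\rho\partial_\rho+Y(\rho)$, with $Y(\rho)$ in the Lie algebra of $\T$. Subtracting a Killing field, assume $Y(\rho_*)=0$. The tangential part of \eqref{normal} is
\[\rho^2\Big(\sum a_j(Z_j+o(1))+\phi\,(2G+o(1))\Big),\]
and its mixed part is given by $Y'$. Since the $Z_j$ and $G$ are linearly independent, on $S$ we have, up to negligible terms,
\[\sum|a_j|+|\phi|+\rho^2|Y'|_G\le C|\bar h| .\]
The volume of $S$ is comparable to $\rho_*^{m+1}$. Hence
\begin{equation}\label{small}
\rho_*^{m+1}\sum|a_j|^2+\|\eta\|^2_{L^2(S)}\to0 .
\end{equation}

Let $\chi(\rho)$ equal $1$ for $\rho\le\rho_*$ and $0$ for $\rho\ge2\rho_*$, with $|d\chi|\le C$. Put $(\tilde h,\tilde f)=(h,f)-\cL_{\chi\eta}(g,H)$. By Steps 2 and 3,
\begin{equation}\label{tilde}
\tilde h\approx(1-\chi)h+\chi\sum a_jp_j-d\chi\otimes\eta^\flat-\eta^\flat\otimes d\chi .
\end{equation}
The volume form of the model is $\rho^md\rho\,dv_G$. The bound on $\nu$ therefore gives
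\[\int_{\rho\le2\rho_*}\kappa^2\le C\rho_*^{m+1},\qquad\int_{\rho\le2\rho_*}\kappa^2|H|^2\le C\e^{m-1}\le C .\]
The first inequality, \eqref{small} and $|p_j|\le C\kappa$ show that $\|\tilde h-(1-\chi)h\|\to0$. On the other hand, $\langle h,h-\tilde h\rangle\approx0$ because $\delta h\approx0$. Therefore $\int\chi|h|^2\to0$, and so
\begin{equation}\label{inner}
\int_{\rho\le4\rho_*}|h|^2\to0 .
\end{equation}

\smallskip
\emph{Step 5. No mass lies in the hyperbolic part.}
The form $\tilde f$ is exact, and $\delta(\tilde f+\tilde h\diamond H)\approx0$ by diffeomorphism invariance. As in Step 1, and then by \eqref{tilde} and the second inequality following it,
\[\|\tilde f\|^2\le C\|\tilde h\diamond H\|^2+o(1)\le C\rho_*^{-m-1}.\]
Let $\theta(\rho)$ equal $0$ for $\rho\le2\rho_*$ and $1$ for $\rho\ge4\rho_*$, with $|d\theta|\le C$. On its support $f=\tilde f$. By Proposition~\ref{approx}(ii),
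\[\big\|\theta|H||f|\big\|^2\le C\e^{2m-1}\rho_*^{-3m-1}\le C\e^{(7m-6)/5}\to0 .\]

Pair $\cR'(h,f)\approx0$ with $\theta^2h$, and treat the term $\nabla d\tr h$ as in Step 2. Terms containing $d\theta$ are supported in $S$. On the support of $\theta$, we have $g\to g_0$ in $C^2$ and $|H|\to0$. We obtain
\[\langle P(\theta h),\theta h\rangle\le o(1)\big(1+\|\nabla(\theta h)\|^2\big).\]
By \eqref{koiso}, $\|\theta h\|\to0$. Together with \eqref{inner}, this contradicts $\|h\|=1$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{The filling theorem}\label{s:proof}
\begin{proof}[Proof of Theorem~\ref{A}]
Fix $k>n$, so that the Sobolev space $H^k$ is an algebra. The operator $D:H^{k+2}\to H^k$ has index zero. By Proposition~\ref{main} and elliptic estimates it is invertible, with $\|D^{-1}\|\le\e^{-K}$ for some $K$. Write $\Psi(u)=\Psi(0)+Du+Q(u)$. After increasing $K$, on the ball of radius $\e^{K}$ in $H^{k+2}$ we have
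\[\|Q(u)-Q(v)\|_{H^k}\le\e^{-K}\big(\|u\|_{H^{k+2}}+\|v\|_{H^{k+2}}\big)\|u-v\|_{H^{k+2}} .\]
Since $\Psi(0)$ is negligible, the map $u\mapsto-D^{-1}(\Psi(0)+Q(u))$ is a contraction of the ball of radius $\e^{3K}$. Its fixed point solves $\Psi(u)=0$ and has negligible $H^{k+2}$ norm. It is smooth by elliptic regularity.

In the second component of $\Psi(u)$, the first term is $g'$-coexact and the rest is closed. So $\delta_{g'}H'=0$. By \eqref{bianchi}, the first component then gives $\delta_{g'}\delta_{g'}^*\delta_gh=0$. Integration by parts gives $\delta_{g'}^*\delta_gh=0$, and hence $\cG(g',H')=0$. We take $g_\e=g'$ and $*F_\e=H'$.

The cohomology class and the convergence follow from Proposition~\ref{approx}. So does the convergence of volumes, since $\{\rho\le\e^{1/5}\}$ has volume tending to zero. Along the cores the two Ricci eigenvalues of the model differ by $2|H|^2\ge C^{-1}\e^{-1}$. As $h$ is negligible in $C^2$, the metric $g_\e$ is not Einstein.
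\end{proof}

\subsection{Dimension three}\label{s:three}
We use a theorem of Myers \cite[Theorem~1.1]{My}, combined with Thurston's hyperbolization of Haken manifolds \cite{Th}: \emph{every non-empty link in a closed, connected, orientable $3$-manifold is homotopic to a link whose complement has a complete hyperbolic metric of finite volume.}

\begin{proof}[Proof of Theorem~\ref{B}]
If $b_1(M)=0$, the harmonic $1$-form $*F$ vanishes. Then $g$ is Einstein, and so has constant curvature.

Let $\mathfrak a\ne0$. For any $k\geq1$, take a link of $k$ components on each of which $\mathfrak a$ is non-zero. After a homotopy its complement $N_k$ is hyperbolic. Then $M$ is a Dehn filling of $N_k$ whose cores are the components of the link. The restriction $H^1(M,\R)\to H^1(N_k,\R)$ is injective. So Theorem~\ref{A} gives a solution with $[*F]=\e^{1/2}\mathfrak a$ for every small $\e$, with volume tending to that of $N_k$.

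By the Margulis lemma each cusp contributes a definite volume, so the volume of $N_k$ tends to infinity with $k$. Choosing $j$ of the $N_k$ with distinct volumes proves (ii). The remaining assertions follow.
\end{proof}

\section{Essential fillings in dimension four}\label{s:four}

We first restate the homological condition. By Poincar\'e--Lefschetz duality, the image of $H^m(N,\R)$ in $\bigoplus H^m(\T_i,\R)\cong\bigoplus H_1(\T_i,\R)$ is the kernel of the map to $H_1(N,\R)$. The classes pulled back from the core $T_i$ correspond to the multiples of $\gamma_i$. Hence \emph{a filling is essential if and only if $\sum e_i\gamma_i=0$ in $H_1(N,\R)$ with all $e_i\ne0$.}

\subsection{A right-angled polytope}
We use the correspondence between the right-angled ideal $24$-cell and the $4$-cube exploited by Kolpakov and Martelli \cite{KM}. The $24$ facets correspond to the eight $3$-faces of the cube (\emph{red}), its eight even vertices (\emph{green}) and its eight odd vertices (\emph{blue}). Two facets are adjacent if they correspond to a $3$-face and one of its vertices, or to the ends of an edge. The ideal vertices correspond to the squares. At each of them meet three opposite pairs of facets, one pair of each colour.

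Stack five $24$-cells along opposite red facets, following the cubical complex $I^3\times[0,5]$. This gives a right-angled polytope $Q$. Its ideal vertices are the squares of the complex, and its green and blue facets are the vertices. Its red facets are the bottom, the top, and the sides $(\pm i,t)$, where $1\le i\le3$ is a direction and $1\le t\le5$ is a layer. Facets of the same colour are never adjacent.

Colour the squares as follows.
\begin{itemize}
\item The four vertical squares of layer $t$ parallel to direction $i$ are red, green or blue according as $i-t\equiv0,1$ or $2\pmod3$.
\item The horizontal squares at heights $1,\dots,4$ are red.
\item The two squares of the bottom (resp.\ top) normal to direction $i$ receive the colour of direction $i$ in layer $1$ (resp.\ $5$).
\end{itemize}
For each colour, form a graph whose vertices are the facets of that colour. Each square of that colour is an edge, joining the two facets of that colour which meet at it.

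The green graph consists of four strands running through all the layers. They are joined by one pairing at the bottom and by a different pairing at the top. So the graph is a single cycle. The same holds for the blue graph.

In the red graph, the vertical squares of each layer form a $4$-cycle. The facets $(\pm i,t)$ form two paths, which are joined to each other at both ends, either through the bottom or top or through a $4$-cycle. Thus \emph{every edge of each of the three graphs lies on a cycle}.

Label the red facets as follows. The bottom and the sides of layers $1$ and $2$ have label $0$. For $t\ge3$, the facet $(+i,t)$ has label $i$. All other red facets have label $4$. In the red graph, each label spans a connected subgraph, and every two labels are joined by an edge. Here we use that each direction is red in one of the layers $3,4,5$.

\subsection{Prescribing the fundamental group}
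\begin{proof}[Proof of Theorem~\ref{C}]
Let $Y$ be a closed, connected, oriented, triangulated $4$-manifold with the given fundamental group. Let $\Omega$ be the set of $4$-simplices of its barycentric subdivision. The group $U=\langle s_0,\dots,s_4\mid s_l^2=1\rangle$ acts transitively on $\Omega$: the involution $s_l$ crosses the face opposite the barycentre of the $l$-dimensional simplex. The stabilizer $R$ of a simplex is the fundamental group of the dual graph. It consists of words of even length, because $Y$ is orientable. The group $\pi_1(Y)$ is the quotient of $R$ by the boundaries of the dual $2$-cells, that is, by the cycles of the elements $s_ls_{l'}$, $l\neq l'$.

Let $\cW$ be the reflection group of $Q$. Define $\varphi:\cW\to U\times(\Z/2)^2$ by sending a red facet with label $l$ to $s_l$, and the green and blue facets to the two generators of $(\Z/2)^2$. Put $\Gamma=\varphi^{-1}(R\times\{0\})$. It has index $4|\Omega|$.

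The group $\Gamma$ lies in the kernel $\cW^0$ of the homomorphism $\cW\to(\Z/2)^3$ which counts facets of each colour. An element of finite order in $\cW$ is conjugate to a product of facets of distinct colours. So $\cW^0$ is torsion-free, and it preserves orientation. Let $N=\mathbb H^4/\Gamma$ and $N_0=\mathbb H^4/\cW^0$.

Consider an ideal vertex $v$ with opposite pairs $(\mathsf r,\mathsf r')$, $(\mathsf g,\mathsf g')$, $(\mathsf b,\mathsf b')$. There is one cusp of $N_0$ over $v$, and its group is $\Z^3=\langle\mathsf{rr}',\mathsf{gg}',\mathsf{bb}'\rangle$. Each cusp of $N$ over $v$ has group conjugate in $\cW$ to $\langle(\mathsf{rr}')^p,\mathsf{gg}',\mathsf{bb}'\rangle$, where $p$ is the length of the corresponding cycle of $\varphi(\mathsf{rr}')$ on $\Omega$. Fill every cusp of $N$ along the generator having the colour of $v$, and call the result $M$.

The slopes identify all the green generators of $\cW$, all the blue generators, and all the red generators with the same label. This uses the connectivity of the graphs. Imposing these identifications on the presentation of $\cW$ gives exactly $U\times(\Z/2)^2$. So these slopes normally generate $\ker\varphi$. The remaining slopes map to the boundaries of the dual $2$-cells, and all dual $2$-cells occur. Therefore $\pi_1(M)\cong\pi_1(Y)$.

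Let $t_v\in H_1(N_0,\R)$ be the class of the generator having the colour of $v$. A cycle $f_1,\dots,f_k$ in one of the three graphs gives the identity $(f_1f_2)(f_2f_3)\cdots(f_kf_1)=1$. This is a linear relation among the corresponding $t_v$, with coefficients $\pm1$. Every edge lies on a cycle, so a generic combination of these relations is $\sum e_vt_v=0$ with all $e_v\ne0$. The transfer to $N$ sends $t_v$ to a positive combination of the coherently oriented slopes of all cusps over $v$. Hence the filling is essential.

Finally, $\chi(M)=\chi(N)$, which by the Gauss--Bonnet theorem is a fixed positive multiple of $|\Omega|$. It becomes arbitrarily large as the triangulation of $Y$ is refined.
\end{proof}

\end{document}
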